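# A short proof of the central limit theorem for Azadkia–Chatterjee's coefficient with infinite dimensional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hörmann and Strenger proved that the self-normalized Azadkia–Chatterjee estimator is asymptotically normal under independence, for covariates in a metric space, if the maximal degree of the nearest neighbor graph is $o_P(n^{1/4})$. We give a short proof of this theorem. It rests on the fact that the estimator is, up to an affine map, exactly the conditional expectation of a simple martingale given the ranks. The argument allows degrees of order $o_P(n^{1/2})$, and this exponent is optimal. We also shorten and sharpen their construction of functional samples with large degrees.

## 1 Introduction

Let $Y$ be a real response with continuous distribution function $F$, and let $X$ be a covariate. The coefficient

$$T(X,Y)=6\int \operatorname{Var}\big(P(Y\ge t\mid X)\big)\,dF(t)$$

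equals $0$ exactly under independence, and $1$ exactly when $Y$ is a function of $X$. It goes back to Dette et al. (2013) and Chatterjee (2021). Azadkia and Chatterjee (2021) estimate it by comparing the rank of each response with the rank observed at the nearest covariate.

For Euclidean covariates, the estimator is known to be asymptotically normal under independence (Shi et al., 2024) and under dependence (Lin and Han, 2022). Deb et al. (2020) and Chen et al. (2026) treat related coefficients on general spaces, with graphs of at most polylogarithmic degree. The usual method is to approximate the rank statistic by a locally dependent sum, as Angus (1995) did for a path, and then to apply a normal approximation theorem for such sums. Martingales have recently been used by Chhaibi et al. (2026) for scalar covariates and by Cai et al. (2026) for regular graphs. For general double-indexed permutation statistics, see Pham et al. (1989).

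Nearest neighbor graphs of functional data can be far from regular. Hörmann and Strenger (2024), henceforth HS, showed that their maximal degree $L_n$ may grow polynomially. The main limit theorem of HS, their Theorem 3, gives asymptotic normality when $L_n=o_P(n^{1/4})$. Its proof first applies the bound of Rinott (1994) to a version of the estimator in which $F$ is known. The return to ranks then requires a strong approximation of the empirical process by Brownian bridges, a discretization with five error terms, and a deconvolution by conditional characteristic functions.

We replace all of these steps by two observations. First, if the observations are sorted by the distance to their nearest neighbor, the approximating sum of Angus becomes a martingale, whose conditional variance is a sum of independent variables. Second, the conditional expectation of this martingale given the ranks is an affine function of the estimator. The mean square approximation error is therefore a difference of two variances, and one of them is the normalization appearing in the theorem. No remainder term has to be estimated. This comparison of variances is Hájek's device for linear rank statistics (see van der Vaart, 1998, Section 13.1). It applies here because the minimum of two observations is again an order statistic.

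Section 2 recalls the estimator and Section 3 states the results. Section 4 contains the proofs, none of which relies on a result of HS. The proof of the limit theorem is in Section 4.2 and can be read on its own.

## 2 The estimator of $T(X,Y)$

Let $(X_i,Y_i)$, $1\le i\le n$, be independent copies of $(X,Y)$, where $X$ takes values in a separable metric space $(H,d)$. Of the three continuity conditions in Assumption 1 of HS, we keep only one.

**Assumption 1.** $F$ is continuous.

Let $N(i)$ be the index $j\ne i$ minimizing $d(X_i,X_j)$. If there are several, we take the smallest. With $F_n$ the empirical distribution function of the responses, the estimator is

$$\widehat T_n=6\widehat Q_n-2,\qquad \widehat Q_n=\frac1n\sum_{i=1}^n F_n(Y_i)\wedge F_n(Y_{N(i)}).$$

The graph enters through the degrees $L_{i,n}=|\{j:N(j)=i\}|$ and the quantities

$$L_n=\max_i L_{i,n},\qquad \Lambda_n=\sum_{i=1}^n L_{i,n}^2,\qquad f_n=|\{i:N(N(i))=i\}|.$$

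The degrees are nonnegative integers with sum $n$. Hence

$$\Lambda_n\ge\max\{n,L_n^2\},\qquad \sum_i(L_{i,n}-1)^2=\Lambda_n-n,\qquad \sum_i(L_{i,n}+1)^2=\Lambda_n+3n.\tag{1}$$

As in HS, let $W_n=\operatorname{Var}(\sqrt n\,\widehat Q_n\mid X_1,\dots,X_n)$, computed under independence of $X$ and $Y$. It is given explicitly in (6) and Remark 3. The test statistic is

$$\mathcal I_n=\sqrt{\frac{n}{36\,W_n}}\;\widehat T_n .$$

Lemma 6 will show that $W_n>0$ for all sufficiently large $n$, whatever the graph.

## 3 Main results

We first record how large $L_n$ can be. The covariance operator turns out to place no restriction on its polynomial order. We write $L_n\asymp_P a_n$ if both $L_n/a_n$ and $a_n/L_n$ are bounded in probability.

**Theorem 1.** *Let $\Sigma$ be a symmetric, positive semidefinite trace-class operator of infinite rank on $L^2([0,1])$.*

*(i) For each $\beta\in(0,1)$ there is an $X$ with covariance operator $\Sigma$ and $L_n\asymp_P n^\beta$.*

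*(ii) There is an $X$ with covariance operator $\Sigma$ and $n/\log n=O_P(L_n)$.*

**Remark 1.** This contains Theorem 2 of HS. That theorem gives $L_n\to\infty$ when the eigenvalues satisfy $\lambda_k/\sum_{j\ge k}\lambda_j\to0$. For eigenvalues varying regularly with index $-a$, it places $L_n$ between $n^{1/(2a-1)}$ and $n^{2/(2a-1)}$, up to slowly varying factors. For $a>1$ these bounds follow from (i) with $\beta=1/a$. For $a=1$ they follow from (ii) and $L_n\le n$.

For the limit theorem we only ask that no single vertex dominates the sum of squared degrees.

**Assumption 2.** $L_n^2/\Lambda_n\to0$ in probability.

**Theorem 2.** *Suppose that $X$ and $Y$ are independent and that Assumptions 1 and 2 hold. Then*

$$\mathcal I_n\xrightarrow{d}\mathcal N(0,1),\qquad n\to\infty.$$

**Remark 2.** Since $\Lambda_n\ge n$, Assumption 2 holds whenever $L_n=o_P(n^{1/2})$. Thus Theorem 2 contains Theorem 3 of HS, with the same statistic and the same normalization.

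The exponent $1/2$ cannot be raised.

**Proposition 1.** *Let $X$ be the variable constructed for Theorem 1(i), with $\beta>1/2$. Let $Y$ be independent of $X$ and satisfy Assumption 1. Then $\mathcal I_n\xrightarrow{d}\frac{\sqrt5}{2}(1-3U^2)$, where $U$ is uniform on $[0,1]$.*

## 4 Proofs

### 4.1 Proof of Theorem 1

Let $\lambda_k>0$, $k\ge1$, be the nonzero eigenvalues of $\Sigma$, with orthonormal eigenfunctions $e_k$. Choose any probabilities $p_1\ge p_2\ge\dots>0$ with sum one. Let $P(K=k)=p_k$, let $A$ be standard normal and independent of $K$, and put

$$X=A\sqrt{\lambda_K/p_K}\;e_K .$$

Then $EX=0$ and $E\langle X,v\rangle X=\sum_k\lambda_k\langle e_k,v\rangle e_k=\Sigma v$. This model and the geometry in Lemma 1 are due to HS, who take $p_k$ proportional to $\lambda_k$. The rescaling lets us choose $p_k$ freely.

Let $B_n$ be the number of distinct values among $K_1,\dots,K_n$, and $S_n$ the number of values occurring exactly once. These are the occupancy counts studied by Karlin (1967), for which crude bounds will suffice. Almost surely the norms $\|X_i\|$ are positive and distinct. Let $i^*$ be the index of the smallest.

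**Lemma 1.** *Almost surely, $S_n-1\le L_n\le 2B_n+1$.*

*Proof.* If $K_i$ occurs only once, then $\|X_i-X_j\|^2=\|X_i\|^2+\|X_j\|^2$ for all $j\neq i$. So $N(i)=i^*$ unless $i=i^*$, which gives the lower bound.

The sample lies on at most $2B_n$ rays from the origin. Points on different rays satisfy

$$\|X_i-X_j\|^2\ge\|X_i\|^2+\|X_j\|^2.\tag{2}$$

Hence only the innermost point of a ray can have its nearest neighbor on another ray. Also, each point is the nearest neighbor of at most two points of its own ray. Thus $L_n\le(2B_n-1)+2$. ∎

**Lemma 2.** *For $m\ge1$ and $\theta_m=\sum_{k>m}p_k$,*

$$EB_n\le m+n\theta_m,\qquad P\big(S_n<n\theta_m/2\big)\le\frac{16}{n\theta_m}+4np_m .$$

*Proof.* Let $Z$ count the indices $i$ with $K_i>m$, and let $Z'$ count those among them that share their value with another index. Then $B_n\le m+Z$ and $S_n\ge Z-Z'$. The variable $Z$ is binomial with mean $n\theta_m$, and $EZ'\le n\theta_m\cdot np_m$. Apply Chebyshev's inequality to $\{Z<3n\theta_m/4\}$ and Markov's inequality to $\{Z'>n\theta_m/4\}$. ∎

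*Proof of Theorem 1.* For (i), take $p_k\propto k^{-1/\beta}$ and $m=\lceil tn^\beta\rceil$ with $t\ge1$. Then $np_m\asymp t^{-1/\beta}$ and $n\theta_m\asymp t^{1-1/\beta}n^\beta$, with constants depending only on $\beta$. With $t=1$, the two lemmas give $EL_n=O(n^\beta)$. Letting $n\to\infty$ with $t$ fixed but arbitrarily large, they give $n^\beta=O_P(L_n)$.

For (ii), take $p_k\propto 1/(k\log^2(k+1))$ and $m=n$. Then $np_m\to0$ and $n\theta_m\asymp n/\log n$, and the lemmas apply again. ∎

### 4.2 Proof of Theorem 2

We use the martingale central limit theorem in its bounded form.

**Lemma 3** (Billingsley, 1995, Theorem 35.12). *For each $n$, let $\xi_{n,1},\dots,\xi_{n,n}$ be martingale differences for a filtration $(\mathcal F_{n,i})$. Suppose that $|\xi_{n,i}|\le\varepsilon_n$ for constants $\varepsilon_n\to0$, and that $\sum_iE(\xi_{n,i}^2\mid\mathcal F_{n,i-1})\to1$ in probability. Then $\sum_i\xi_{n,i}\xrightarrow{d}\mathcal N(0,1)$.*

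Call a map $N$ of $\{1,\dots,n\}$ into itself *ordered* if it has no fixed point and every $i$ satisfies $N(i)<i$ or $N(N(i))=i$. The next lemma expresses the well-known fact that a nearest neighbor graph is a forest.

**Lemma 4.** *After a relabeling that depends only on the covariates, the nearest neighbor map is ordered.*

*Proof.* Compare the symmetric lengths $\ell(i,j)=(d(X_i,X_j),\,i+j)$ lexicographically. Then $N(i)$ is the unique minimizer of $\ell(i,j)$ over $j\neq i$. Writing $\rho_i=\ell(i,N(i))$, we get $\rho_{N(i)}\le\ell(N(i),i)=\rho_i$, with equality only if $N(N(i))=i$. Number the vertices so that $\rho_i$ is nondecreasing. ∎

Given the covariates, the relabeled variables $U_i=F(Y_i)$ are independent and uniform on $[0,1]$. In Lemmas 5–7 we therefore fix, for each $n$, an arbitrary **deterministic** ordered map $N$.

We start from the Hoeffding decomposition

$$u\wedge v=\tfrac13+g(u)+g(v)+h(u,v),$$

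where

$$g(u)=u-\frac{u^2}2-\frac13,\qquad h(u,v)=\frac13-\max\{u,v\}+\frac{u^2+v^2}2 .$$

Both functions are bounded by $1/3$ in absolute value, and both integrate to zero in each argument. Moreover, $Eg(U_1)^2=\frac1{45}$ and $\operatorname{Var}(U_1\wedge U_2)=\frac1{18}$, so that $Eh(U_1,U_2)^2=\frac1{18}-\frac2{45}=\frac1{90}$. Define

$$V_n=\sum_{i=1}^n\Big(U_i\wedge U_{N(i)}-\tfrac13-2g(U_i)\Big).\tag{3}$$

**Lemma 5.** *The variable $V_n$ has mean zero and variance*

$$\sigma_n^2=\frac{\Lambda_n-n}{45}+\frac{n+f_n}{90}\ \ge\ \frac{\Lambda_n}{90}.\tag{4}$$

*If $L_n^2/\Lambda_n\to0$, then $V_n/\sigma_n\xrightarrow{d}\mathcal N(0,1)$.*

*Proof.* We assign each term $h(U_i,U_{N(i)})$ to the larger of its two indices. That is, if $N(N(i))\ne i$, put $c_i=1$. In a mutual pair, put $c_i=2$ for the larger index and $c_i=0$ for the smaller. Then

$$V_n=\sum_{i=1}^n D_i,\qquad D_i=(L_{i,n}-1)\,g(U_i)+c_i\,h(U_i,U_{N(i)}).\tag{5}$$

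Since $N(i)<i$ whenever $c_i\neq0$, the $D_i$ are martingale differences for $\mathcal F_i=\sigma(U_1,\dots,U_i)$. We have $ED_i^2=(L_{i,n}-1)^2/45+c_i^2/90$ and $\sum_ic_i^2=n+f_n$. Together with (1), this gives (4).

Next, $E(D_i^2\mid\mathcal F_{i-1})=(L_{i,n}-1)^2/45+\phi_i(U_{N(i)})$, where

$$\phi_i(v)=\int_0^1\Big(2c_i(L_{i,n}-1)g(u)h(u,v)+c_i^2h(u,v)^2\Big)du,\qquad|\phi_i|\le L_{i,n}+1 .$$

Grouping the terms by the value of $N(i)$ produces independent summands. By the Cauchy–Schwarz inequality and (1),

$$\begin{aligned}\operatorname{Var}\Big(\sum_iE(D_i^2\mid\mathcal F_{i-1})\Big)&=\sum_j\operatorname{Var}\Big(\sum_{i:N(i)=j}\phi_i(U_j)\Big)\\&\le L_n\sum_i(L_{i,n}+1)^2\le4\Lambda_n^{3/2}=o(\sigma_n^4).\end{aligned}$$

Hence $\sigma_n^{-2}\sum_iE(D_i^2\mid\mathcal F_{i-1})$, which has mean one, tends to one in probability. Finally, $|D_i|/\sigma_n\le L_n/\sigma_n\le(90L_n^2/\Lambda_n)^{1/2}\to0$, and Lemma 3 applies. ∎

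**Lemma 6.** *We have $nW_n/\sigma_n^2\to1$.*

*Proof.* Let $n\ge4$, and put $M_{ab}=F_n(Y_a)\wedge F_n(Y_b)$ for $a\neq b$. By exchangeability, the covariance of two such variables depends only on $n$ and on the number $m\in\{0,1,2\}$ of indices they share. Call it $v_m$, and note that

$$v_m=v_0+m(v_1-v_0)+1\{m=2\}(v_2-2v_1+v_0).$$

Now $nW_n=\sum_{i,j}v_{m(i,j)}$, where $m(i,j)=|\{i,N(i)\}\cap\{j,N(j)\}|$. The index $k$ belongs to $\{i,N(i)\}$ for $L_{k,n}+1$ values of $i$, so $\sum_{i,j}m(i,j)=\Lambda_n+3n$. Also, $m(i,j)=2$ for exactly $n+f_n$ pairs $(i,j)$. Therefore

$$nW_n=n^2v_0+(\Lambda_n+3n)(v_1-v_0)+(n+f_n)(v_2-2v_1+v_0).\tag{6}$$

Since $F_n(Y_a)\to U_a$ almost surely, bounded convergence gives $v_2\to\frac1{18}$ and $v_1\to\frac1{45}$. The sum $\sum_{a<b}M_{ab}$ is constant, so its covariance with $M_{12}$ vanishes:

$$v_2+2(n-2)v_1+\binom{n-2}{2}v_0=0 .$$

Thus $nv_0\to-\frac4{45}$. Inserting the three limits into (6) yields $nW_n=\sigma_n^2+o(\Lambda_n)$, and the lower bound in (4) finishes the proof. ∎

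The next lemma is the entire passage from uniform variables to ranks. It needs no condition on the degrees.

**Lemma 7.** *We have $E(\mathcal I_n-V_n/\sigma_n)^2\to0$.*

*Proof.* The vector $R$ of ranks $R_i=nF_n(Y_i)$ is independent of the order statistics $U_{(1)}<\dots<U_{(n)}$, and $EU_{(r)}=r/(n+1)$. In (3) we have $U_i\wedge U_{N(i)}=U_{(R_i\wedge R_{N(i)})}$, while $\sum_ig(U_i)$ is a centered function of the order statistics. Hence

$$V_n^*:=E(V_n\mid R)=\sum_{i=1}^n\frac{R_i\wedge R_{N(i)}}{n+1}-\frac n3=\frac{n^2}{n+1}\widehat Q_n-\frac n3 .\tag{7}$$

This variable has variance $\tau_n^2=\big(\frac n{n+1}\big)^2nW_n$, and $\tau_n/\sigma_n\to1$ by Lemma 6. Conditional expectation is an orthogonal projection, so

$$E(V_n-V_n^*)^2=\sigma_n^2-\tau_n^2=o(\sigma_n^2).$$

Finally, (7) can be rewritten as $\mathcal I_n=V_n^*/\tau_n+1/(3\sqrt{nW_n})$. The last term tends to zero because $nW_n\sim\sigma_n^2\ge n/90$. ∎

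*Proof of Theorem 2.* Fix $z\in\mathbb R$, and let $\Phi$ be the standard normal distribution function. By Assumption 2 there are constants $\delta_n\to0$ with $P(L_n^2>\delta_n\Lambda_n)\to0$. Let $\Delta_n$ be the largest value of $|P(\mathcal I_n\le z)-\Phi(z)|$ over the finitely many deterministic ordered maps with $L_n^2\le\delta_n\Lambda_n$. Lemmas 5 and 7, applied to a sequence of maximizers, give $\Delta_n\to0$. For the random graph, Lemma 4 and conditioning on the covariates now give

$$|P(\mathcal I_n\le z)-\Phi(z)|\le\Delta_n+P(L_n^2>\delta_n\Lambda_n)\to0.\qquad∎$$

**Remark 3.** Formula (6) is a rearrangement of the expression for $W_n$ in HS, who also evaluate

$$v_0=-\frac{4(n+1)}{45n^2},\qquad v_1=\frac{(n+1)(4n-17)}{180n^2},\qquad v_2=\frac{(n+1)(n-2)}{18n^2}.$$

We have not used these values. They visibly satisfy the three limits found in Lemma 6, so our proof also covers the case where they are taken, together with (6), as the definition of $W_n$.

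### 4.3 Proof of Proposition 1

We use the notation of Section 4.1. Suppose that $K_j\ne K_{i^*}$ and that the nearest neighbor of $X_j$ lies on another ray. Then (2) and the identity $\|X_j-X_{i^*}\|^2=\|X_j\|^2+\|X_{i^*}\|^2$ force $N(j)=i^*$. So a point other than $X_{i^*}$ can be the nearest neighbor only of two points on its own ray and of the innermost points of the two rays through $\pm X_{i^*}$. Hence $L_{i,n}\le4$ for all $i\ne i^*$. By Theorem 1(i), it follows that $L_{i^*,n}/\sqrt n\to\infty$ in probability.

By (4) and (5), given the covariates, the variable $V_n-(L_{i^*,n}-1)g(U_{i^*})$ is centered with variance

$$\sigma_n^2-\frac{(L_{i^*,n}-1)^2}{45}\le\frac{9n}{45}+\frac{2n}{90}.$$

Thus $V_n/\sigma_n-\sqrt{45}\,g(U_{i^*})\to0$ in probability. Lemma 7 holds for every sequence of ordered maps, hence uniformly over such maps, so we may replace $V_n/\sigma_n$ by $\mathcal I_n$. It remains to note that $U_{i^*}$ is uniform and that $\sqrt{45}\,g(u)=\frac{\sqrt5}2\big(1-3(1-u)^2\big)$. ∎
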